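\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{exa}[defi]{Example}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{remark}[defi]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{The Hasse invariant and regular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. A lift of the Hasse invariant in degree $n$ is a
Siegel modular form of degree $n$, level one and weight $p-1$ which is
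congruent to $1$ modulo $p$. B\"ocherer and Nagaoka constructed lifts for all
$n$ if $p\equiv 1 \bmod 4$, and for $n\le p-3$ if $p\equiv 3\bmod 4$.
In the second case we show that there is no lift for $n>2p-6$, and that there
is one for $n=2p-6$ if and only if $p$ is regular. This determines the degrees
in which the Hasse invariant lifts for every regular prime. The obstruction
comes from a divergence free vector field on the Siegel modular variety, which
we build from a non-holomorphic theta series.
\end{abstract}

\section{Introduction}

Let $p$ be an odd prime. On the moduli space of principally polarized abelian
varieties of dimension $n$ in characteristic $p$, the Hasse invariant is a
modular form of weight $p-1$ with Fourier expansion $1$. We ask for which $n$
it is the reduction of a Siegel modular form of level one, and we write $n(p)$
for the supremum of these degrees.

For $n=1$ and $p\ge5$ the Eisenstein series is a lift. This fact underlies the
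work of Swinnerton-Dyer and Serre on congruences (cf.\ \cite{Sw}, \cite{Se}).
In higher degree, numerators of Bernoulli numbers enter the denominators of the
Eisenstein series (cf.\ \cite{Bo}). They do no harm if $p$ is regular and the
series converges, but Nagaoka \cite{Na} observed that the congruence can fail
already for $n=2$. Using theta series instead, B\"ocherer and Nagaoka
\cite{Bo-Na} proved that $n(p)=\infty$ for $p\equiv1\bmod 4$ and that
$n(p)\ge p-3$ in general. For $p\equiv 3\bmod 4$ the theory of singular forms
gives $n(p)\le 2p-2$ (cf.\ \cite{Fr} chap.\ IV). We know of no result on the
degrees in between. There the Eisenstein series does not converge, and
geometric lifting theorems such as that of Stroh \cite{St} concern cusp forms
of larger weight.

We prove that, for $p\equiv3\bmod4$,
$$n(p)\le 2p-6,\quad\mbox{\it with equality if and only if $p$ is regular.}$$
So the problem is solved for regular primes, and in general its answer depends
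on the class number of $\Q(\zeta_p)$. For irregular $p\equiv 3\bmod 4$ we do
not obtain the exact value of $n(p)$.

Section \ref{prelim} fixes notation for Siegel and Jacobi forms.

Section \ref{field} contains the main step. It deals with forms of weight
$k\equiv2\bmod4$ and degree $2k-4$. This degree is divisible by $8$, so it is
also the rank of an even unimodular lattice. From such a lattice and a
Fourier--Jacobi coefficient we build an invariant vector field of divergence
zero. Its flux at infinity is a Petersson product in degree one, which must
therefore vanish. We deduce that the constant term of the form determines its
Fourier coefficient at $E_8\perp\dots\perp E_8$.
The closest earlier work is Weissauer's study \cite{Wei} of the image of
Siegel's $\Phi$-operator in small weight, where obstructions given by vector
valued forms already appear. Our argument is independent of it, and applies to
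Jacobi forms. This allows an induction on the rank in which no non-vanishing
of standard $L$-values is needed.

In section \ref{eis} we recall the Fourier expansion of the analytically
continued Eisenstein series and compute the $p$-adic values that we need.

The main result, Theorem \ref{main}, is proved in section \ref{lift}. We close
with its geometric form and two examples.

\section{Siegel modular forms and Jacobi forms}\label{prelim}

Let $\Gamma_n={\rm Sp}_{2n}(\Z)$ act on the Siegel half space $\HH_n$, and put
$e(z)=e^{2\pi iz}$. All weights $k$ are even. We write $M_k(\Gamma_n)$ for the
space of Siegel modular forms, with $M_k(\Gamma_0)=\C$. For generalities we
refer to \cite{Fr} and \cite{Kl}.

A {\it lattice} is always even and positive definite, and may be zero. For a
row of vectors $x=(x_1,\dots,x_m)$ we put $Q(x)=\frac12\big((x_a,x_b)\big)_{a,b}$.
A half-integral matrix $T\ge0$ of size $n$ makes $\Z^n$ modulo the radical into
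a lattice $L$. The coefficient of $e(\tr TZ)$ in $F\in M_k(\Gamma_n)$ depends
only on $L$, and we denote it by $a(F,L)$. Thus $a(F,0)$ is the constant term,
and $a(\Phi F,L)=a(F,L)$ if $L$ has rank $<n$.

\begin{defi}\rm
A {\it lift of the Hasse invariant} in degree $n$ is a form
$F\in M_{p-1}(\Gamma_n)$ with $a(F,0)\in1+p\Z_{(p)}$ and $a(F,L)\in p\Z_{(p)}$
for all $L\ne0$.
\end{defi}

If $F$ is a lift, so is $\Phi F$. Hence lifts exist exactly in the degrees
$n\le n(p)$. The following is proved in \cite{Bo-Na}.

\begin{theorem}[B\"ocherer--Nagaoka]\label{BN}
One has $n(p)\ge p-3$. If $p\equiv1\bmod4$, then $n(p)=\infty$.
\end{theorem}

\subsection{Theta decomposition}

The facts in this subsection are standard (cf.\ \cite{Zi} \S3). Let $L$ be a
lattice of rank $s$ and $D_L=L^*/L$. For $\tau\in\HH_m$ and $\gamma\in\Gamma_m$
with lower blocks $c,d$ we write $Y={\rm Im}\,\tau$ and $J=c\tau+d$. On
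functions of $\tau$ and $W\in(L\otimes\C)^m$ the group $\Gamma_m$ acts by
$$(\varphi|_k\gamma)(\tau,W)=(\det J)^{-k}\,e\big(-\tr Q(W)J^{-1}c\big)\,
\varphi(\gamma\tau,WJ^{-1}).$$
Put $(x,W)=\sum_a(x_a,W_a)$ and, for $\mu\in D_L^m$,
$$\vartheta_\mu(\tau,W)=\sum_{x\in\mu}e\big(\tr Q(x)\tau+(x,W)\big).$$
We also write $\theta_L$ for $\vartheta_0$. A function
$\varphi=\sum_\mu f_\mu(\tau)\vartheta_\mu$ with smooth {\it components}
$f_\mu$ is said to have {\it index} $L$. The vector $(\vartheta_\mu)$
transforms in weight $s/2$ by unitary matrices. Therefore the pairing
\begin{equation}\label{pair}
[\varphi,\varphi']=(\det Y)^{k-s/2}\sum_\mu f_\mu\overline{f'_\mu}
\quad\mbox{satisfies}\quad
[\varphi|_k\gamma,\varphi'|_k\gamma]=[\varphi,\varphi']\circ\gamma .
\end{equation}
For $m=1$ and invariant $\varphi,\varphi'$, the Petersson product
$\langle\varphi,\varphi'\rangle$ is the integral of $[\varphi,\varphi']$ over
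$\Gamma_1\backslash\HH_1$ for the invariant measure.

Let $F\in M_k(\Gamma_n)$ and $m=n-s\ge1$. The Fourier--Jacobi coefficients of
index $L$ of $F$ and of $\Phi^{m-1}F$ are invariant in weight $k$. We write
them as
$$\phi_L=\sum_{\mu\in D_L^m}h_\mu\vartheta_\mu,\qquad
\phi_L^1=\sum_{\nu\in D_L}g_\nu\vartheta_\nu .$$
The components are holomorphic, and their Fourier series run over positive
semidefinite matrices. Comparison of Fourier coefficients gives the next lemma.

\begin{lemma}\label{FJ}
i) One has $g_\nu=\sum_t c(t,\nu)e(t\tau)$, where $t\ge0$ and
$t+Q(\nu)\in\Z$. Each $c(0,\nu)$ is the coefficient of $F$ at a lattice of rank
$s$, and $c(0,0)=a(F,L)$. For $t>0$,
$$c(t,\nu)=a(F,L+\Z w),\quad\mbox{where } w=x+v,\ x\in\nu,\ v\perp L,\ Q(v)=t.$$
ii) If $L$ is unimodular, then $h_0\in M_{k-s/2}(\Gamma_m)$ and
$a(h_0,L')=a(F,L\perp L')$.
\end{lemma}

\section{The theta vector field}\label{field}

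In this section $k\equiv2\bmod4$, $k\ge6$, $n=2k-4$ and $F\in M_k(\Gamma_n)$.
Let $M$ be a unimodular lattice of rank $n$ and $L\subset M$ a primitive
sublattice of rank $s$, with orthogonal complement $N$ of rank $m=n-s\ge2$.
Then $M$ is the union of the sets $\nu\times\iota(\nu)$ for an anti-isometry
$\iota:D_L\to D_N$. The components of $\phi_L$ have weight
$$\kappa=k-s/2=m/2+2 .$$

We fix an orthonormal basis of $V=N\otimes\R$. Since the degree of $\phi_L$
equals the rank of $N$, a row $x\in V^m$ is a square matrix. Let $\nabla_a$ be
the gradient in the column $x_a$, and put
$$Y^{-1}=(y^{ab}),\qquad E_{ab}=x_a\cdot\nabla_b,\qquad
\partial_{ab}=\frac{1+\delta_{ab}}2\frac{\partial}{\partial\tau_{ab}} .$$
The Gauss transform of a polynomial $P$ on $V^m$ is
\begin{equation}\label{gauss}
P^Y(x)=\exp\Big(-\frac1{8\pi}\sum_{a,b}y^{ab}\,\nabla_a\cdot\nabla_b\Big)P(x)
={\mathbb E}\,P(x+i\xi A^{-1}).
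\end{equation}
Here $A$ is any real matrix with $AA^t=Y$, and the expectation is over a matrix
$\xi$ of independent centered Gaussians of variance $1/4\pi$. Let $\Theta_P$ be
the function of index $L$ with components
$$\theta_{P,\mu}(\tau)=\sum_{x\in\iota(\mu)}P^Y(x)\,e(\tr Q(x)\tau).$$
For a polynomial $P$ on $V$ we define $\Theta^1_P$ in the same way in degree
one.

\begin{lemma}\label{theta}
i) $\Theta_P|_{k-2}\gamma=\Theta_{P'}$, where $P'(x)=P(xJ^t)$.

\noindent ii) $\partial_{ab}\big(P^Y(x)e(\tr Q(x)\tau)\big)
=(P_{ab})^Y(x)\,e(\tr Q(x)\tau)$, where
$$P_{ab}=\pi i(x_a,x_b)P+\frac i4\Big(m\,y^{ab}
+\sum_c\big(y^{bc}E_{ac}+y^{ac}E_{bc}\big)\Big)P .$$
\end{lemma}

\begin{proof}
i) Let $U\in(V\otimes\C)^m$. The Gauss transform multiplies $e((x,U))$ by
$\exp(\pi\tr Q(U)Y^{-1})$. So the $\Theta_P$, for monomials $P$, are up to
constants the Taylor coefficients in $U$ of
$$\exp\big(\pi\tr Q(U)Y^{-1}\big)\,\theta_M(\tau,W+U).$$
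As $M$ is unimodular, $\theta_M$ is invariant in weight $n/2=k-2$. The identity
$$J^{-1}({\rm Im}\,\gamma\tau)^{-1}J^{-t}=Y^{-1}-2iJ^{-1}c$$
shows that the first factor cancels the part of the automorphy factor which
depends on $U$. Since $(x,UJ^{-1})=(xJ^{-t},U)$, comparing Taylor coefficients
gives i).

ii) Let $G$ be the exponential operator in \eqref{gauss} and
$\tilde\nabla_a=\sum_cy^{ac}\nabla_c$. Then
$$\partial_{ab}G=\frac1{16\pi i}\,G\,\tilde\nabla_a\cdot\tilde\nabla_b,\qquad
x_aG=G\Big(x_a+\frac1{4\pi}\tilde\nabla_a\Big).$$
Further $\partial_{ab}$ multiplies $e(\tr Q(x)\tau)$ by $\pi i(x_a,x_b)$. Move
this factor past $G$, and use
$\tilde\nabla_a\cdot x_b=x_b\cdot\tilde\nabla_a+m\,y^{ab}$. The terms of second
order cancel, and what remains is $P_{ab}$.
\end{proof}

\begin{defi}\rm
Let $B$ be a real symmetric matrix of size $m$ and trace zero. Put
$$\Xi(x)=\adj(x)\,B\,\adj(x)^t,\qquad \XX_{ab}=[\Theta_{\Xi_{ab}},\phi_L],$$
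where $\adj(x)$ is the adjugate. We call $\XX=\sum_{a,b}\XX_{ab}\partial_{ab}$
the {\it theta vector field}, and denote the matrix $(\XX_{ab})$ by the same
letter.
\end{defi}

\noindent For invertible $A$ the matrix $\Xi$ satisfies
\begin{equation}\label{Xi}
\Xi(xA)=(\det A)^2A^{-1}\Xi(x)A^{-t},\qquad
\sum_{a,b}(x_a,x_b)\Xi_{ab}=(\det x)^2\tr B=0 .
\end{equation}
We also view $B$ as a bilinear form on $V$. The invariant measure on $\HH_m$ is
$d\omega=(\det Y)^{-m-1}\,d({\rm Re}\,\tau)\,dY$.

\begin{lemma}\label{div}
i) The vector field $\XX$ is $\Gamma_m$-invariant and has divergence zero with
respect to $d\omega$.

\noindent ii) There is a polynomial $R$ on $V^m$ such that, for $AA^t=Y$,
$$\tr(Y^{-1}\XX)=(\det Y)^{m/2+1}\,\Sigma,\qquad
\Sigma=\sum_\mu\overline{h_\mu}\sum_{x\in\iota(\mu)}R(xA)\,e(\tr Q(x)\tau).$$
Moreover $R(v,0,\dots,0)=c_mB(v,v)$ with a constant $c_m\neq0$.
\end{lemma}

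\begin{proof}
i) By Lemma \ref{theta} i) and \eqref{Xi} we have
$\Theta_\Xi|_k\gamma=J^{-t}\Theta_\Xi J^{-1}$. So \eqref{pair} gives
$\XX(\gamma\tau)=J^{-t}\XX(\tau)J^{-1}$, which is the transformation law of
tangent vectors.

The functions $\overline{h_\mu}$ are killed by $\partial_{ab}$, and
$\kappa-m-1=1-m/2$. For the divergence it is therefore enough to show that
\begin{equation}\label{term}
\sum_{a,b}\partial_{ab}\Big((\det Y)^{1-m/2}\,\Xi_{ab}^Y(x)\,
e(\tr Q(x)\tau)\Big)=0 .
\end{equation}
Differentiating the first identity of \eqref{Xi} at $A=1$ yields
$$E_{ac}\Xi_{ab}=2\delta_{ac}\Xi_{ab}-\Xi_{cb}-\delta_{ab}\Xi_{ac},
\quad\mbox{hence}\quad \sum_aE_{ac}\Xi_{ab}=(1-m)\Xi_{bc}.$$
Now sum the polynomials of Lemma \ref{theta} ii), for $P=\Xi_{ab}$, over $a$
and $b$. By the second identity of \eqref{Xi} the result is
$\frac i4(2-m)\tr(Y^{-1}\Xi)$. On the other hand
$\partial_{ab}\log\det Y=y^{ab}/2i$, so the factor $(\det Y)^{1-m/2}$
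contributes $-\frac i4(2-m)\tr(Y^{-1}\Xi)$. This proves \eqref{term}.

ii) Put $R(x)={\mathbb E}\tr\Xi(x+i\xi)$. By \eqref{gauss} and \eqref{Xi} we
have $\tr(Y^{-1}\Xi^Y(x))=R(xA)/\det Y$, which gives the formula.

Let $z=(v+i\xi_1,i\xi_2,\dots,i\xi_m)$. Then
$\tr\Xi(z)=\sum_aB(\hat z_a,\hat z_a)$, where $\hat z_a$ is, up to sign, the
cross product of the columns other than $z_a$. Expand the expectation in $v$.
The term of degree zero is a rotation invariant linear function of $B$, so it
vanishes with $\tr B$. The term of degree one is odd in $\xi_1$ and vanishes
too. The term of degree two is $(-1)^m(m-1){\mathbb E}B(w,w)$, where $w$ is the
cross product of $v$ with $m-2$ Gaussian vectors. For $v\ne0$ the second moment
of $w$ is $c(v,v)$ times the projection onto $v^\perp$, with $c>0$. Hence
${\mathbb E}B(w,w)=c(v,v)\tr(B|_{v^\perp})=-cB(v,v)$.
\end{proof}

\begin{proposition}\label{flux}
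Suppose that $\phi_L^1$ is a cusp form. Then
$\langle\Theta^1_P,\phi^1_L\rangle=0$ for every quadratic form $P$ on $V$.
\end{proposition}

\begin{proof}
For $P(v)=(v,v)$ the integrand is a multiple of the differential of
$y^{m/2}\sum_\nu\theta_{1,\nu}\overline{g_\nu}\,d\bar\tau$. This form is
invariant and decays rapidly at the cusp, so the integral is zero. It remains
to treat $P(v)=B(v,v)$ with $\tr B=0$.

Let $\FF_m$ be Siegel's fundamental domain (cf.\ \cite{Kl} chap.\ I). It is
defined by the conditions that $|{\rm Re}\,\tau_{ab}|\le\frac12$, that $Y$ is
Minkowski reduced, and that $|\det J|\ge1$ for all $\gamma$. The function
$H(\tau)=\max_\gamma\log\det{\rm Im}\,\gamma\tau$ is invariant and equals
$\log\det Y$ on $\FF_m$. It is Lipschitz for the invariant metric, and the sets
$\{H\le C\}$ are compact modulo $\Gamma_m$. Choose $\psi\in C_c^\infty(\R)$ of
integral $1$. For $T\in\R$ the function $\int_{H-T}^\infty\psi$ is Lipschitz
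with compact support on $\Gamma_m\backslash\HH_m$. By Lemma \ref{div} i) its
derivative along $\XX$ has integral zero. By Lemma \ref{div} ii) this reads
\begin{equation}\label{zero}
\int_{\FF_m}\psi(\log\det Y-T)\;\Sigma\;(\det Y)^{m/2+1}d\omega=0 .
\end{equation}

We let $T$ tend to infinity. Write
$$Y=AA^t,\qquad
A=\begin{pmatrix}\sqrt y&0\\ \sqrt y\,u&(tY_0)^{1/2}\end{pmatrix},$$
with $y,t>0$, $u\in\R^{m-1}$ and $Y_0>0$ of size $m-1$ and determinant $1$.
Replace $t$ by the variable $\lambda=\log\det Y-T$. For a suitable invariant
measure $dY_0$ one has
$$(\det Y)^{m/2+1}d\omega
=y^{m/2-1}\,d({\rm Re}\,\tau)\,dy\,du\,dY_0\,d\lambda ,$$
and $T$ does not occur on the right.

By reduction theory, on $\FF_m$ the pair $(u,Y_0)$ stays in a set of finite
measure, $y\ge\sqrt3/2$, and $Y\ge\epsilon y1_m$ for some $\epsilon>0$. So the
$h_\mu$ are bounded on $\FF_m$. Since $R(0)=0$, we get
$$|\Sigma|\ll\sum_{0\neq x\in(N^*)^m}e^{-|xA|^2}\ll e^{-\epsilon'y}$$
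there, with $\epsilon'>0$. Hence dominated convergence applies to \eqref{zero}.

Fix the five variables, so that $t\to\infty$ with $T$. In $\Sigma$ only the
terms with $x_2=\dots=x_m=0$ survive, and $h_{(\nu,0,\dots,0)}(\tau)$ tends to
$g_\nu(\tau_{11})$. Thus
$$\Sigma\longrightarrow c_m\,y\sum_\nu\overline{g_\nu(\tau_{11})}
\sum_{v\in\iota(\nu)}B(v,v)\,e(Q(v)\tau_{11}).$$

Next we find the limit of the domain. The value of $Y$ at an integer vector
$(z_1,z')$ is $y(z_1+u\cdot z')^2+tY_0[z']$. So, outside a null set, $Y$ is
reduced for large $t$ exactly when $Y_0$ is reduced, all $|u_a|\le\frac12$ and
$u_1\ge0$. If the block $c$ of $\gamma$ is not zero, then
$|\det J|\ge\det(G^tYG)$, where the columns of $G$ are a basis of the integer
vectors in the row space of $c$. For large $t$ this exceeds $1$ for all $G$
other than $\pm(1,0,\dots,0)^t$. For that $G$ one has
$|\det J|=|c_1\tau_{11}+d_1|$ with coprime integers $c_1,d_1$. So the limit
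domain is the product of $\{\tau_{11}\in\FF_1\}$ and a set of finite positive
measure in the other entries of ${\rm Re}\,\tau$ and in $(u,Y_0)$.

As $B$ is harmonic and $m/2=\kappa-2$, the limit of the left side of
\eqref{zero} is a non-zero multiple of $\langle\Theta_P^1,\phi_L^1\rangle$.
\end{proof}

We now let $M$ vary. Averaging over a genus and unfolding is the usual approach
to the basis problem (cf.\ \cite{Wa} for the case $L=0$).

\begin{proposition}\label{low}
Let $k\ge10$ and $a(F,0)=0$. Then $a(F,L')=0$ for every lattice $L'$ of rank at
most $k-2$.
\end{proposition}

\begin{proof}
Suppose this is known up to rank $s\le k-3$, and let $L'=L+\Z w$ have rank
$s+1$, with $L$ of rank $s$. We use $v,t,\nu$ as in Lemma \ref{FJ} i). By that
lemma $\phi^1_L$ is a cusp form, so $y^{\kappa/2}|g_\nu|$ is bounded. Notice
that $m=n-s\ge9$.

By Nikulin (cf.\ \cite{Ni} Thm.1.12.4), a lattice of rank at most $n/2$ embeds
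primitively into a unimodular lattice of rank $n$ whenever $8$ divides $n$.
Choose such an embedding of $L'$, with complement $K$. Gluing $L'$ to the
lattices in the genus of $K$ gives finitely many primitive embeddings
$L'\subset M_i$ with $M_i$ unimodular. Restricted to $z\in L'\otimes\C$, the
series $\theta_{M_i}(\tau,z)$ has index $L'$, and its components are the theta
series of the cosets of the complement. As $K$ has rank $m-1>4$, Siegel's
theorem (cf.\ \cite{We}) identifies their mean with the Eisenstein series
attached to the zero coset. That is, for suitable weights $\omega_i>0$,
\begin{equation}\label{siegel}
\sum_i\omega_i\,\theta_{M_i}(\tau,z)
=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_1}
(\theta_{L'}|_{k-2}\gamma)(\tau,z),
\end{equation}
where $\Gamma_\infty$ is the upper triangular subgroup.

Let $v_0=v/|v|$. For $z\in L\otimes\C$ put
$$\DD\varphi(\tau,z)=-\frac1{4\pi^2}\frac{\partial^2}{\partial\zeta^2}
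\Big(e^{\pi\zeta^2/2y}\varphi(\tau,z+\zeta v_0)\Big)\Big|_{\zeta=0}.$$
As in Lemma \ref{theta} i) we have
$\DD(\varphi|_{k-2}\gamma)=(\DD\varphi)|_k\gamma$. The function
$\DD\theta_{M_i}$ is $\Theta^1_P$ for the embedding $L\subset M_i$ and
$P=(\,\cdot\,,v_0)^2$. So it is orthogonal to $\phi_L^1$ by Proposition
\ref{flux}. On the other hand
$$\DD\theta_{L'}=\sum_{j\in\Z}\Big(2j^2t-\frac1{4\pi y}\Big)
e(j^2t\tau)\,\vartheta_{j\nu}.$$
Apply $\DD$ to \eqref{siegel}, take the product with $\phi_L^1$ and unfold.
This is allowed, because near $y=0$ the integrand is $O(y^{\kappa/2-7/2})$ and
$\kappa>5$. For $j\ne0$ we have
$$\int_0^\infty\Big(2j^2t-\frac1{4\pi y}\Big)e^{-4\pi j^2ty}\,y^{\kappa-2}dy
=\frac{(m-1)\Gamma(m/2)}{4\pi\,(4\pi j^2t)^{m/2}} .$$
Writing $a_j=a(F,L+\Z jw)=c(j^2t,j\nu)$, we obtain $\sum_{j\ge1}j^{-m}a_j=0$.

The same argument applies to $L+\Z dw$ and gives $\sum_{j\ge1}j^{-m}a_{dj}=0$
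for all $d\ge1$. Hecke's estimate gives $a_j=O(j^\kappa)$, and $m-\kappa>1$. So
M\"obius inversion is legitimate, and it yields $a_1=0$.
\end{proof}

In weight $6$ a direct argument suffices. The next lemma is also contained in
the work of Duke and Imamo\u{g}lu \cite{Du-Im}.

\begin{lemma}\label{six}
Let $k=6$ and $a(F,0)=0$. Then $a(F,E_8)=0$.
\end{lemma}

\begin{proof}
Removing simple roots one at a time gives primitive sublattices
$$E_8\supset E_7\supset E_6\supset D_5\supset D_4\supset A_3\supset A_2
\supset A_1\supset0 .$$
Let $N$ be the one of rank $m\ge1$, let $L=N^\perp$, and suppose that
$a(F,L)=0$. On the non-zero classes of $D_N$ the form $Q$ takes no integral
value. By Lemma \ref{FJ} i), for $m=8,\dots,1$ the exponents occurring in the
$g_\nu$ are therefore at least
$$1,\quad \tfrac34,\quad \tfrac23,\quad \tfrac12,\quad \tfrac12,\quad
\tfrac38,\quad \tfrac13,\quad \tfrac14 .$$
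In each case this exceeds $\kappa/12=(m+4)/24$. So the invariant subharmonic
function $|\eta|^{-4\kappa}\sum_\nu|g_\nu|^2$, where $\eta$ is Dedekind's
function, tends to $0$ at the cusp. By the maximum principle all $g_\nu$
vanish. In particular $F$ has coefficient zero at the complement of the next
lattice in the chain. After eight steps we reach $E_8$.
\end{proof}

Let $\Lambda_k$ be the orthogonal sum of $(k-2)/4$ copies of $E_8$. It has rank
$2k-4$.

\begin{corollary}\label{top}
If $a(F,0)=0$, then $a(F,\Lambda_k)=0$.
\end{corollary}

\begin{proof}
For $k=6$ this is Lemma \ref{six}. For $k\ge10$ we have $a(F,E_8)=0$ by
Proposition \ref{low}. So Lemma \ref{FJ} ii), with $L=E_8$, gives a form $h_0$
of weight $k-4$ and degree $2(k-4)-4$ with constant term zero. By induction
$a(F,\Lambda_k)=a(h_0,\Lambda_{k-4})=0$.
\end{proof}

\section{Eisenstein series of small weight}\label{eis}

The first subsection contains known material, stated in the form in which we
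use it.

\subsection{The Fourier expansion}

Let $L$ be a lattice of rank $r\ge1$ and $q$ a prime. For even $r$ let $\chi_L$
be the Kronecker character of $\Q(\sqrt{(-1)^{r/2}\det L})$. The Siegel series
$b_q(L,X)$ is the polynomial whose value at $q^{-l}$, for $l\ge r$, is the
local density of $L$ in a sum of $l$ hyperbolic planes. It factors as
$b_q=\gamma_qS_q$, with
$$\gamma_q=\frac{1-X}{1-\chi_L(q)q^{r/2}X}\prod_{i=1}^{[r/2]}(1-q^{2i}X^2),$$
the denominator being omitted for odd $r$. One has $S_q(L,X)\in\Z[X]$, and
$S_q=1$ if $q\nmid\det L$ (cf.\ \cite{Ki}, \cite{Ka}).

The form in the next statement is the value at $0$ of the analytically
continued Siegel Eisenstein series. Its holomorphy in weight $k>(n+3)/2$ is due
to Shimura \cite{Sh} and Weissauer \cite{Wei}. For the coefficients in this
range see \cite{Ha}, and \cite{ACIKY} for the present form of the formula.

\begin{proposition}\label{formula}
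Let $k\ge4$. There is $\EE_k\in M_k(\Gamma_{2k-4})$ with constant term $1$ such
that, for $L$ of rank $r\ge1$,
$$a(\EE_k,L)=\frac{2^{[(r+1)/2]}\,\ell(L)}{Z_r}\prod_qS_q(L,q^{k-r-1}),\qquad
Z_r=\zeta(1-k)\prod_{i=1}^{[r/2]}\zeta(1+2i-2k).$$
Here $\ell(L)=1$ for odd $r$. For even $r$ it is the value at $1+r/2-k$ of the
Dirichlet series of $\chi_L$.
\end{proposition}

\noindent In particular, for $k\equiv2\bmod4$ and $k\ge6$,
\begin{equation}\label{value}
a(\EE_k,\Lambda_k)=
\frac{2^{k-2}\,\zeta(-1)}{\zeta(1-k)\prod_{j=2}^{k-1}\zeta(1-2j)}\neq0 .
\end{equation}

For $r\ge k$ the polynomial $S_q$ is evaluated at a negative power of $q$. The
following known fact (cf.\ \cite{ACIKY}) shows that no denominator results. We
include its short derivation.

\begin{lemma}\label{integral}
For odd $q$ one has $S_q(L,X)\in\Z\big[q^{[(r+1)/2]}X\big]$.
\end{lemma}

\begin{proof}
By Kitaoka \cite{Ki}, $b_q(L,X)$ is the sum of the terms
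$(q^{r+1}X^2)^{f}\,b^*(L',X)$. Here $L'$ runs over the integral overlattices of
$L\otimes\Z_q$ and $q^f$ is the index. If the form on $L'/qL'$ has rank $d$,
then
$$\frac{b^*(L',X)}{1-X}=\begin{cases}
(1\pm q^{r-d/2}X)\prod_{i=1}^{r-d/2-1}(1-q^{2i}X^2)&\mbox{for even $d$,}\\[2pt]
\prod_{i=1}^{r-(d+1)/2}(1-q^{2i}X^2)&\mbox{for odd $d$,}\end{cases}$$
the sign being $\chi_L(q)$ when $d=r$. In every case $b^*/\gamma_q$ is a
product, possibly empty, of factors $1\pm q^iX$ with $i\ge[(r+1)/2]$.
\end{proof}

\subsection{Weight $p-1$}

Let $v_p$ be the valuation with $v_p(p)=1$. Recall that $p$ is {\it regular} if
it divides none of the numerators of $B_2,B_4,\dots,B_{p-3}$. In the range of
convergence, the computation in i) below goes back to \cite{Bo}.

\begin{proposition}\label{padic}
Let $p\equiv3\bmod4$, $p\ge7$ and $k=p-1$.

\noindent i) If $p$ is regular, then $\EE_k$ is a lift of the Hasse invariant
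in degree $2p-6$.

\noindent ii) If $p$ is irregular, then $v_p(a(\EE_k,\Lambda_k))\le0$.
\end{proposition}

\begin{proof}
By von Staudt's theorem $v_p(\zeta(1-k))=-1$. By Kummer's congruences, for
$2\le2j\le k-2$ the numbers $\zeta(1-2j)=-B_{2j}/2j$ and $\zeta(1-2j-k)$ are
$p$-integral and congruent modulo $p$.

i) All these numbers are now units. So $v_p(Z_r)=-1$ for $r<k$, and
$v_p(Z_r)=-2$ for $k\le r\le2k-4$. The factors $S_q(L,q^{k-r-1})$ are
$p$-integral. For $q\ne p$ this is clear. For $q=p$ it follows from Lemma
\ref{integral}, because $k-r-1+[(r+1)/2]\ge0$.

For even $r$ we have $\ell(L)=-B_{l,\chi_L}/l$ with $l=k-r/2$, and
$2\le l\le p-2$. By the theorems of von Staudt and Carlitz \cite{Ca} this is
$p$-integral unless $\chi_L$ has conductor $p$ and $l=(p-1)/2$. In that case
its valuation is $-1$, and $r=k$. Altogether $v_p(a(\EE_k,L))\ge1$ for all
$L\ne0$.

ii) Let $p$ divide $B_{2j}$, where $4\le2j\le k-2$. The denominator of
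\eqref{value} contains both $\zeta(1-2j)$ and $\zeta(1-2j-k)$, and each has
valuation at least $1$. It contains $\zeta(1-k)$ twice, and its other factors
are $p$-integral. So it has valuation $\ge0$, while the numerator is a unit.
\end{proof}

\section{Lifting the Hasse invariant}\label{lift}

We can now combine the two preceding sections.

\begin{theorem}\label{main}
Let $p\equiv3\bmod4$ be a prime. The Hasse invariant has no lift in degree
$n>2p-6$. It has a lift in degree $2p-6$ if and only if $p$ is regular.
In particular, for regular $p$ it has a lift in degree $n$ if and only if
$n\le2p-6$.
\end{theorem}

\begin{proof}
For $p=3$ this is the fact that $M_2(\Gamma_1)=0$. Let $p\ge7$ and $k=p-1$, so
that $k\equiv2\bmod4$ and $2k-4=2p-6$. For $F\in M_k(\Gamma_{2k-4})$ we apply
Corollary \ref{top} to $F-a(F,0)\EE_k$ and get
\begin{equation}\label{relation}
a(F,\Lambda_k)=a(F,0)\,a(\EE_k,\Lambda_k).
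\end{equation}
By means of $\Phi$ the same relation holds in all higher degrees.

Let $F$ have degree $2k-3$. Lemma \ref{FJ} ii), with $L=\Lambda_k$, shows that
$a(F,\Lambda_k)$ is the constant term of a form in $M_2(\Gamma_1)=0$. By
\eqref{relation} and \eqref{value} we conclude that $a(F,0)=0$. So there is no
lift in degree $2p-5$, and hence none in higher degree.

Let $F$ be a lift in degree $2p-6$. Then $a(F,0)$ is a $p$-adic unit and
$v_p(a(F,\Lambda_k))\ge1$. So $v_p(a(\EE_k,\Lambda_k))\ge1$ by
\eqref{relation}, and $p$ is regular by Proposition \ref{padic} ii).
The converse is Proposition \ref{padic} i).
\end{proof}

For $n\ge2$ let ${\mathcal A}_n$ be the moduli stack over $\Z_{(p)}$ of
principally polarized abelian varieties of dimension $n$, and let
$\underline\omega$ be the determinant of the Hodge bundle. The connecting map
for multiplication by $p$ sends the Hasse invariant to a class
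$\alpha_n\in H^1({\mathcal A}_n,\underline\omega^{\,p-1})$, which is killed by
$p$.

\begin{corollary}
Let $p\equiv3\bmod4$ and $p\ge7$. Then $\alpha_n\ne0$ for all $n>2p-6$.
Further $\alpha_{2p-6}\neq0$ if and only if $p$ divides the class number of
$\Q(\zeta_p)$.
\end{corollary}

\begin{proof}
By the Koecher and $q$-expansion principles (cf.\ \cite{Fa-Ch} chap.\ V), the
class $\alpha_n$ vanishes exactly when there is a lift in degree $n$. Now use
Theorem \ref{main} and Kummer's criterion.
\end{proof}

\begin{remark}\rm
a) The first part of the proof of Theorem \ref{main} works for every weight
$k\equiv2\bmod4$. It shows that all forms of weight $k$ and degree $\ge2k-3$
have constant term zero. So for $p\equiv3\bmod4$ and odd $a$, the $a$-th power
of the Hasse invariant does not lift in degree $n\ge2a(p-1)-3$.

b) For irregular $p\equiv3\bmod4$, Theorems \ref{BN} and \ref{main} give
$p-3\le n(p)\le2p-7$. The exact value remains open. In these degrees a lift
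need not be an Eisenstein series, and one would have to control the congruences
between $\EE_{p-1}$ and Klingen's Eisenstein series.
\end{remark}

\begin{exa}[The prime $7$]\rm
Theorem \ref{BN} gives lifts up to degree $4$, and Theorem \ref{main} gives
$n(7)=8$. In degree $8$ the lift $\EE_6$ has
$$a(\EE_6,E_8)=2^{15}\cdot3^6\cdot5^2\cdot7^2\cdot11 .$$
Likewise $n(11)=16$, $n(19)=32$ and $n(23)=40$.
\end{exa}

\begin{exa}[The prime $59$]\rm
This is the smallest irregular prime congruent to $3$ modulo $4$. It divides
$B_{44}$, and hence $B_{102}$. In degree $112$ there is a form of weight $58$
with constant term $1$, namely $\EE_{58}$. By \eqref{relation} all such forms
have the same coefficient at the sum of $14$ copies of $E_8$, and this
coefficient does not lie in $59\,\Z_{(59)}$.
\end{exa}

\end{document}
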